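\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, tikz, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}

\title{Spectral gaps of cubic polyhedra with small faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that every point of $[-3,3)$ has a neighborhood that is free of eigenvalues for infinitely many cubic polyhedra whose faces have at most seven sides. This proves a conjecture of Koll\'ar, Sarnak and Wei. The spectra can even be confined to a single compact set of Hausdorff dimension zero.
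\end{abstract}

\section{Introduction}

A \emph{cubic polyhedron} is a $3$-connected $3$-regular planar graph. In chemistry, cubic polyhedra with small faces describe closed cages of carbon atoms. Those with only pentagons and hexagons are the \emph{fullerenes}, and heptagons appear as defects in nanotubes. In the H\"uckel model, an interval that contains no eigenvalue of the adjacency matrix corresponds to a range of energies that no $\pi$-electron can have.

All eigenvalues of a cubic graph lie in $[-3,3]$, and $3$ is always one of them. A point $\xi$ is \emph{gapped} by a class of connected cubic graphs if $\xi$ has a neighborhood in which infinitely many graphs of the class have no eigenvalue.

Cubic Ramanujan graphs avoid $(2\sqrt2,3)$, and cubic line graphs avoid $[-3,-2)$. Guo and Mohar \cite{GM} found infinitely many connected cubic graphs that avoid $(-1,1)$, and Guo and Royle \cite{GR} classified all such graphs. Koll\'ar and Sarnak \cite{KS} made a systematic study of gaps, and proved that every point of $[-3,3)$ is gapped by planar cubic graphs. A recent preprint \cite{Exp} obtains the same conclusion for expanders.

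The situation changes when the faces must be small. Let $\mathrm{Planar}(k)$ be the class of connected cubic plane graphs whose faces have at most $k$ sides. In lectures on joint work with Koll\'ar and Wei, Sarnak \cite{S} announced that $\mathrm{Planar}(k)$ gaps every point of $[-3,3)$ when $k \ge 64$, whereas $\mathrm{Planar}(6)$ gaps only points of $(-1,1)$. They conjectured that $64$ can be lowered to $7$.\footnote{We quote these announcements from memory, as we know of no published account. Our proofs do not use them.}

We prove this conjecture. The graphs that we construct are \emph{$(5,6,7)$-polyhedra}, that is, cubic polyhedra in which every face has five, six or seven sides.

\begin{theorem} \label{thm:main1}
Every point of $[-3,3)$ is gapped by $(5,6,7)$-polyhedra.
\end{theorem}

The proof yields considerably more. Finitely many points can be gapped at once, an arbitrarily small density of heptagons is enough, and the gaps can be made to fill almost all of $[-3,3]$.

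\begin{theorem} \label{thm:main2}
For every finite set $F \subset [-3,3)$ and every $\eta > 0$, there is a compact set $K \subset [-3,3] \setminus F$ of Hausdorff dimension zero with the following property. Infinitely many $(5,6,7)$-polyhedra $G$ have at most $\eta |V(G)|$ heptagonal faces and have all their eigenvalues in $K$.
\end{theorem}

\begin{remark}
A published result already shows that heptagons are needed in Theorem~\ref{thm:main1}. Nicodemos and Stehl\'ik \cite{NS} proved that an $n$-vertex cubic polyhedron with faces of size at most $6$ can be made bipartite by deleting at most $\sqrt{12n/5}$ edges. Its least eigenvalue is therefore $-3 + O(n^{-1/2})$, so such polyhedra do not gap $-3$.
\end{remark}

\section{Proof ideas} \label{sec:ideas}

Our polyhedra are long tubes with a rotational symmetry of order $5$. They are assembled from two kinds of pieces.

\begin{definition}[Rings and blocks]
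Every \emph{piece} has five \emph{entries} $a(i)$ and five \emph{exits} $b(i)$, where $i \in \Z_5$. The \emph{ring} $R$ is the $10$-cycle with edges $a(i)b(i)$ and $a(i)b(i+1)$. For $p, q \ge 3$, the \emph{block} $B_{p,q}$ has further vertices $x_1(i), \dots, x_p(i)$ and $y_1(i), \dots, y_q(i)$ for $i \in \Z_{10}$. Its edges are
\begin{enumerate}
\item $a(i)x_1(2i)$ and $a(i)x_1(2i+1)$;
\item $x_j(i)x_{j+1}(i)$ for $1 \le j < p$;
\item the \emph{rungs} $x_j(i)x_j(i+1)$ for $1 \le j < p$ and $i \equiv j \pmod 2$;
\item the edges in the first three items with $(b,y,q)$ in place of $(a,x,p)$;
\item $x_p(i)y_q(i)$ and $x_p(i)y_q(i+1)$.
\end{enumerate}
\end{definition}

A block is drawn in Figure~\ref{fig:block}. Consecutive rings form a zigzag nanotube, and the two halves of a block are armchair nanotubes. Joining such tubes by a belt of pentagons and heptagons is familiar in physics; see, for example, \cite{CBLC}.

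\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1, yscale=.42, thick]
\clip (-.8,-.25) rectangle (8.8,9.75);
\foreach \i in {-2,0,...,10} {
  \draw (1,\i) -- (0,\i+.5) -- (1,\i+1);
  \draw (7,\i-.5) -- (8,\i) -- (7,\i+.5);
  \draw[dashed] (-.8,\i+.5) -- (0,\i+.5) (8,\i) -- (8.8,\i);
  \draw (1,\i+1) -- (1,\i+2) (2,\i) -- (2,\i+1) (3,\i+1) -- (3,\i+2);
  \draw (7,\i+.5) -- (7,\i+1.5) (6,\i-.5) -- (6,\i+.5);
}
\foreach \i in {-1,...,10} {
  \draw (1,\i) -- (4,\i) (5,\i-.5) -- (7,\i-.5) (5,\i-.5) -- (4,\i) -- (5,\i+.5);
}
\end{tikzpicture}
\caption{The block $B_{4,3}$, with top and bottom identified. Dashed edges lead to the adjacent pieces.} \label{fig:block}
\end{figure}

\begin{definition}[Words and their graphs]
A product $P_n \cdots P_1$ of pieces denotes their disjoint union, with each exit $b(i)$ of $P_j$ joined to the entry $a(i)$ of $P_{j+1}$. A \emph{word} is a nonempty product of factors of the form $R$ or $RB_{p,q}$. For a set $\cA$ of words, $\cA^+$ is the set of nonempty products of members of $\cA$.

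For a word $w$, the graph $G(w)$ is obtained from $wR$ by adding two $5$-cycles, called \emph{caps}. One cap is matched in cyclic order to the five unused entries, and the other to the five unused exits.
\end{definition}

\begin{proposition} \label{prop:faces}
For every word $w$, the graph $G(w)$ is a $(5,6,7)$-polyhedron with exactly $20$ heptagons per block.
\end{proposition}

\begin{proof}
The graph is connected and cubic. Draw it on a cylinder closed by the two caps, which bound pentagons. The boundary path between consecutive entries, or consecutive exits, has three vertices in a ring and four in a block. Caps and blocks are adjacent only to rings. The faces between a ring and a cap, a ring or a block therefore have size $5$, $6$ or $7$, respectively.

Inside a block, consider the strip between the paths $x_1(i) \dots x_p(i)$ and $x_1(i+1) \dots x_p(i+1)$. For even $i$ it starts with a pentagon through an entry. Consecutive rungs bound hexagons. The last face contains the path $x_p(i)y_q(i+1)x_p(i+1)$ and the last rung, which lies at level $p-1$ or $p-2$. This face is a pentagon for five values of $i$ and a heptagon for the other five. The second half of the block is alike. Thus a block has ten heptagons inside and five at each end.

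In this list every face is bounded by a cycle, and no two faces share more than one edge. Hence $G(w)$ is $3$-edge-connected, and, being cubic, it is $3$-connected.
\end{proof}

Let $\rho$ be the rotation that adds $1$ to the indices in $\Z_5$ and $2$ to the indices in $\Z_{10}$. Throughout, $\la$ is real unless stated otherwise, $z$ is a fifth root of unity, and $c = z + \bar z$. Thus $c = 2$ or $c^2 + c = 1$. The rotation reduces the eigenvalue problem to products of $2 \times 2$ matrices.

\begin{definition}[Transfer matrix]
Given a piece $P$, attach a pendant vertex $a^-(i)$ to each entry $a(i)$, and a pendant vertex $b^+(i)$ to each exit $b(i)$. A \emph{$(\la,z)$-solution} is a complex function $f$ on the resulting graph such that $f \circ \rho = zf$ and $\la f(v) = \sum_{u \sim v} f(u)$ for all $v \in V(P)$. We write $a^-, a, b, b^+$ for its values at $a^-(0), a(0), b(0), b^+(0)$.

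The piece is \emph{regular at $\la$} if, for every $z$, each pair $(a,a^-) \in \C^2$ comes from exactly one $(\la,z)$-solution. Its \emph{transfer matrix} is then defined by
\[
T_P(\la,z) \begin{pmatrix} a \\ a^- \end{pmatrix} = \begin{pmatrix} b^+ \\ b \end{pmatrix}.
\]
A word $w = P_n \cdots P_1$ is regular at $\la$ if all its pieces are, and then $T_w = T_{P_n} \cdots T_{P_1}$.
\end{definition}

We shall see that transfer matrices are invertible, so they act on the Riemann sphere $\CP^1$. A set of invertible matrices is \emph{elementary} if its members leave a common nonempty finite subset of $\CP^1$ invariant.

\begin{definition}[Richness]
A set $\cA$ of words is \emph{rich at $\xi$} if all its members are regular at $\xi$, and $\{T_w(\xi,z) : w \in \cA\}$ is non-elementary for every $z$.
\end{definition}

The proof rests on two lemmas. The first says that rich sets exist, and the second says that they open gaps.

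\begin{lemma} \label{lem:rich}
For every nonempty finite set $F \subset [-3,3)$ and every $n_0 \ge 3$, there is a finite set of words that is rich at every point of $F$ and uses only blocks $B_{p,q}$ with $p, q \ge n_0$.
\end{lemma}

\begin{lemma} \label{lem:gap}
Suppose that a finite set $\cA$ of words is rich at every point of a nonempty finite set $F$. Then there are a finite set $\cB \subset \cA^+$, rich at every point of $F$, and an open set $O \supset F$ such that no graph $G(w)$ with $w \in \cB^+$ has an eigenvalue in $O$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main1} assuming Lemmas~\ref{lem:rich} and~\ref{lem:gap}]
Given $\xi \in [-3,3)$, apply both lemmas with $F = \{\xi\}$, and choose $w \in \cB$. The graphs $G(w^N)$, for $N \ge 1$, have no eigenvalue in $O$. They are $(5,6,7)$-polyhedra by Proposition~\ref{prop:faces}, and their orders tend to infinity.
\end{proof}

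That non-commuting transfer matrices open gaps is a known principle for limit-periodic operators; see Eichinger, Fillman, Gwaltney and Luki\'c \cite{EFGL}, and Fillman, Gradner and Hendricks \cite{FGH}. In Lemma~\ref{lem:gap} we must also handle all pairs $(\xi,z)$ at once, and prevent the caps from creating eigenvalues. For this we use rank-one limits, in the manner of Abels, Margulis and Soifer \cite{AMS}.

The main difficulty is that Lemma~\ref{lem:rich} allows no exceptional points. A particular block can fail at $\xi$ in two ways. It may support an eigenfunction that vanishes at its entries and exits, so that $\xi$ is an eigenvalue of every tube containing it. Or it may form an elementary pair with the ring. We avoid studying any particular block. The equations of $B_{p,q}$ make sense for all integers $p$ and $q$, and a polynomial identity that holds for all long blocks must persist when the lengths are negative. The \emph{virtual blocks} with $(p,q) = (-1,0)$ and $(0,-1)$ are not graphs, but they are regular everywhere, and their transfer matrices can be found by hand.

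Section~\ref{sec:tools} collects some preliminary facts. We prove Lemma~\ref{lem:rich} in Section~\ref{sec:virtual}, Lemma~\ref{lem:gap} in Section~\ref{sec:gap}, and Theorem~\ref{thm:main2} in Section~\ref{sec:thin}.

\section{Common tools} \label{sec:tools}

Once $(a,a^-)$ is given, a $(\la,z)$-solution is described by a square linear system, with one equation for each $\rho$-orbit of the piece. The coefficients are polynomials in $\la$. Hence a piece that is regular at one point is regular at all but finitely many points, and its transfer matrices are rational functions of $\la$ with no poles at regular points.

Let $U$ be the group of matrices $\zeta T$ with $|\zeta| = 1$ and $T \in \mathrm{SL}_2(\R)$. It acts by hyperbolic isometries on the upper and on the lower half-plane. Every $T \in U$ satisfies $\|T^{-1}\| = \|T\|$ in the operator norm.

\begin{proposition} \label{prop:U}
If a piece $P$ is regular at $\la$, then $T_P(\la,z) \in U$.
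\end{proposition}

\begin{proof}
Let $f$ be the restriction of a solution to $P$, and let $A$ be the adjacency matrix of $P$. The real number $f^*(\la - A)f$ equals $5(\bar a a^- + \bar b b^+)$. So $T = T_P(\la,z)$ preserves the form $\operatorname{Im}(v_1 \bar v_2)$. Equivalently, $T^*JT = J$ for $J = \left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$. Since also $T^{\mathsf T}JT = (\det T)J$, we get $|\det T| = 1$ and $\bar T = T/\det T$. Thus $T/\sqrt{\det T}$ is real.
\end{proof}

All the transfer matrices that we compute have the same shape. If $s \ne 0$, then the relations
\begin{equation} \label{eq:two}
a^- = \alpha a - s b, \qquad b^+ = \beta b - \bar s a
\end{equation}
define the transfer matrix $s^{-1}\,T[\alpha,\beta,|s|^2]$, where
\[
T[\alpha,\beta,\sigma] := \begin{pmatrix} \alpha\beta - \sigma & -\beta \\ \alpha & -1 \end{pmatrix}
\]
has determinant $\sigma$. The equations of the ring are \eqref{eq:two} with $\alpha = \beta = \la$ and $s = 1+z \ne 0$. So the ring is regular everywhere, and $T_R$ is a scalar multiple of $T[\la,\la,c+2]$.

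The caps are represented by the nonzero vectors
\[
\ell(\la,z) := (\la - c,\ -1), \qquad r(\la,z) := T_R(\la,z)\,(\la - c,\ 1)^{\mathsf T}.
\]

\begin{proposition} \label{prop:eig}
If a word $w$ is regular at $\la$, and $\la$ is an eigenvalue of $G(w)$, then $\ell(\la,z)\,T_w(\la,z)\,r(\la,z) = 0$ for some $z$.
\end{proposition}

\begin{proof}
The rotation $\rho$ extends to an automorphism of $G(w)$. Hence there is a nonzero $\la$-eigenfunction $f$ with $f \circ \rho = zf$ for some $z$. At the first piece, the equation on the cap gives $(a,a^-) = a^-(\la - c, 1)$. Here $a^- \ne 0$, for otherwise regularity would force $f$ to vanish on one piece after another. At the last piece, the equation on the other cap gives $(\la - c)b^+ - b = 0$.
\end{proof}

We use the standard fact that a group of isometries of the hyperbolic plane with a nonempty bounded invariant set fixes the circumcenter of that set.

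\begin{lemma} \label{lem:pair}
An elementary subset of $U$ has a common fixed point in $\CP^1$, or leaves invariant a pair of points of $\R \cup \{\infty\}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a nonempty finite invariant set. If $\Omega$ meets the upper or the lower half-plane, then there is a fixed point. If $|\Omega| \ge 3$, then the M\"obius maps generate a finite group, and again there is a fixed point. Otherwise $\Omega$ consists of one or two points of $\R \cup \{\infty\}$.
\end{proof}

The unordered pairs of points of $\CP^1$, with repetition allowed, form a projective plane $\CP^2$. By Lemma~\ref{lem:pair}, a subset of $U$ is elementary if and only if it has a common fixed point in this plane.

\begin{lemma} \label{lem:generic}
Let $\cA$ be a set of words that is rich at $\xi$.
\begin{enumerate}
\item Some finite subset of $\cA$ is rich at $\xi$.
\item If $\cA$ is finite, then it is rich at all but finitely many real numbers.
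\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the compactness of $\CP^2$, since sets of fixed points are closed. For the second part, fix $z$. Let $V$ be the cofinite set of $\la \in \C$ at which all the rational matrices $T_w(\la,z)$, for $w \in \cA$, are defined and invertible. The pairs $(\la,\pi)$ such that $\pi$ is fixed by all these matrices form a Zariski closed subset of $V \times \CP^2$. Its projection to $V$ is Zariski closed, because $\CP^2$ is projective. The projection misses $\xi$, so it is finite.
\end{proof}

The last tool lets us pass from positive to negative parameters. Call a function $\Z \to \C$ \emph{recurrent} if its translates span a finite-dimensional space. Sums and products of recurrent functions are recurrent. So are periodic functions, and the entries of $j \mapsto C^j$ for an invertible matrix $C$.

\begin{lemma} \label{lem:recurrent}
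Let $\Phi \colon \Z^k \to \C$ be recurrent in each variable. If $\Phi$ vanishes whenever all its arguments are at least $n_0$, then $\Phi$ vanishes identically.
\end{lemma}

\begin{proof}
For $k = 1$, a linear dependence among the translates of $\Phi$ expresses $\Phi(j)$ as a fixed linear combination of later values, so downward induction applies. For larger $k$, treat one variable at a time.
\end{proof}

\section{Virtual blocks} \label{sec:virtual}

We first write out the equations of a block. Given a $(\la,z)$-solution $f$ on $B_{p,q}$, set
\[
X_j = \begin{pmatrix} f(x_j(0)) \\ f(x_j(1)) \end{pmatrix}, \quad
Y_j = \begin{pmatrix} f(y_j(0)) \\ f(y_j(1)) \end{pmatrix}, \quad
e = \begin{pmatrix} 1 \\ 1 \end{pmatrix}, \quad
M = \begin{pmatrix} 1 & 1 \\ z & 1 \end{pmatrix}.
\]
The rungs at level $j$ act by the Hermitian involution
\[
S_j = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} \text{ for even } j, \qquad
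S_j = \begin{pmatrix} 0 & \bar z \\ z & 0 \end{pmatrix} \text{ for odd } j.
\]
We define $X_0$ and $Y_0$, and record the equations at the entries and exits, by
\begin{equation} \label{eq:ends}
X_0 = ae, \qquad Y_0 = be, \qquad a^- = \la a - e^*X_1, \qquad b^+ = \la b - e^*Y_1.
\end{equation}
At the levels that have rungs, the equations are
\begin{equation} \label{eq:rec}
X_{j+1} + X_{j-1} = (\la - S_j)X_j, \qquad Y_{j+1} + Y_{j-1} = (\la - S_j)Y_j.
\end{equation}
Extend both sequences to all $j \in \Z$ by \eqref{eq:rec}. The remaining equations, namely $\la X_p = X_{p-1} + MY_q$ and $\la Y_q = Y_{q-1} + M^*X_p$, then become
\begin{equation} \label{eq:middle}
X_{p+1} + S_pX_p = MY_q, \qquad Y_{q+1} + S_qY_q = M^*X_p.
\end{equation}

Now consider the system \eqref{eq:ends}--\eqref{eq:middle} for arbitrary integers $p$ and $q$, with \eqref{eq:rec} imposed for all $j \in \Z$. Given $(a,a^-)$, we can write
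\[
X_1 = \tfrac12(\la a - a^-)e + t\,(1,-1)^{\mathsf T}.
\]
Then \eqref{eq:middle} is a system of four linear equations in $t$, $b$ and the two coordinates of $Y_1$. Let $\Delta_{p,q}(\la,z)$ be its determinant. When it is nonzero, the system defines a transfer matrix $T_{p,q}(\la,z)$. By Cramer's rule, $T_{p,q} = \widetilde T_{p,q}/\Delta_{p,q}$, where the entries of $\widetilde T_{p,q}$ are polynomials in $\la$ and the coefficients of the system. For $p, q \ge 3$, the block $B_{p,q}$ is regular at $\la$ exactly when $\Delta_{p,q}(\la,z) \neq 0$ for all $z$, and then $T_{p,q}$ is its transfer matrix.

\begin{proposition} \label{prop:recurrent}
For fixed $\la$ and $z$, the determinant $\Delta_{p,q}$ and the entries of $\widetilde T_{p,q}$ are recurrent in $p$ and in $q$.
\end{proposition}

\begin{proof}
Let $C_j$ be the $4 \times 4$ matrix that maps $(X_1,X_0)$ to $(X_{j+1},X_j)$ under \eqref{eq:rec}. Since $S_j$ has period $2$, we have $C_{j+2} = C_jC_2$ for all $j \in \Z$. The matrix $C_2$ is invertible, so the entries of $C_j$ are recurrent in $j$. The quantities in question are fixed polynomials in the entries of $C_p$, $C_q$, $S_p$ and $S_q$.
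\end{proof}

For the rest of this section, set
\[
\alpha = 2 - c - \la, \qquad \beta = \la - 2 - 2c, \qquad \sigma = 2c^2 + 3c + 2.
\]
Note that $\sigma > 0$ and $\alpha + \beta = -3c \ne 0$.

\begin{lemma} \label{lem:virtual}
For all $\la$ and $z$, both $\Delta_{-1,0}$ and $\Delta_{0,-1}$ are nonzero. The matrices $T_{-1,0}$ and $T_{0,-1}$ are nonzero scalar multiples of $T[\alpha,\beta,\sigma]$ and $T[\beta,\alpha,\sigma]$, respectively.
\end{lemma}

\begin{proof}
Let $(p,q) = (-1,0)$. The two equations \eqref{eq:middle}, and the equation \eqref{eq:rec} for $X$ at $j = 0$, say that
\[
X_{-1} = S_1(bMe - ae), \qquad Y_1 = M^*X_{-1} - be, \qquad X_1 = (\la - 1)ae - X_{-1}.
\]
So the solutions are freely parametrized by $(a,b)$. From $Me = (2,\ 1+z)^{\mathsf T}$ and $S_1Me = (1 + \bar z,\ 2z)^{\mathsf T}$, we obtain
\[
e^*S_1e = c, \qquad e^*S_1Me = 1 + 2z + \bar z, \qquad (Me)^*S_1Me = 4 + 2c.
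\]
Substituting into \eqref{eq:ends} gives
\begin{align*}
a^- &= (2 - \la)a + e^*X_{-1} = \alpha a + (1 + 2z + \bar z)b, \\
b^+ &= (\la + 2)b - (Me)^*X_{-1} = \beta b + (1 + 2\bar z + z)a.
\end{align*}
This is \eqref{eq:two} with $s = -(1 + 2z + \bar z)$, and $|s|^2 = \sigma > 0$. In particular, each pair $(a,a^-)$ comes from exactly one solution.

For $(p,q) = (0,-1)$, the two halves of the block change roles and $M$ is replaced by $M^*$. Since $e^*S_1M^*e = 1 + z + 2\bar z$ and $(M^*e)^*S_1M^*e = 4 + 2c$, we get the same relations with $\alpha$ and $\beta$ exchanged.
\end{proof}

The next computation is the only place where the value $3$ is excluded.

\begin{lemma} \label{lem:nonelem}
For every $\la \ne 3$ and every $z$, the matrices
\[
H = T[\la,\la,c+2], \qquad L = T[\alpha,\beta,\sigma], \qquad L' = T[\beta,\alpha,\sigma]
\]
form a non-elementary set.
\end{lemma}

\begin{proof}
The three matrices are real with positive determinant, so they are multiples of elements of $U$. It suffices to rule out the two alternatives in Lemma~\ref{lem:pair}.

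Neither $0$ nor $\infty$ is fixed by both $L$ and $L'$, because that would force $\alpha = \beta = 0$. Any other point $\omega$ is fixed by $L$ if and only if
\begin{equation} \label{eq:fixed}
\alpha\omega + \beta\omega^{-1} = \alpha\beta - \sigma + 1.
\end{equation}
Exchanging $\alpha$ and $\beta$ and subtracting, we see that
\begin{equation} \label{eq:common}
\text{if $L$ and $L'$ both fix $\omega$, then $\alpha = \beta$ or $\omega = \pm 1$.}
\end{equation}

Suppose first that $H$, $L$ and $L'$ all fix $\omega$. For $H$ this means that
\begin{equation} \label{eq:fixedH}
\la(\omega + \omega^{-1}) = \la^2 - c - 1.
\end{equation}
\begin{enumerate}
\item[(1)] If $\alpha = \beta$, then $\la = 2 + c/2$ and $\alpha = -3c/2$. Eliminating $\omega + \omega^{-1}$ from \eqref{eq:fixed} and \eqref{eq:fixedH} gives
\[
0 = \la(\alpha^2 - \sigma + 1) - \alpha(\la^2 - c - 1) = \tfrac12(c+1)(c^2 - 4).
\]
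Hence $c = 2$ and $\la = 3$, a contradiction.

\item[(2)] If $\omega = 1$, put $y = \la - 1$. Then \eqref{eq:fixedH} says that $y^2 = c+2$, and \eqref{eq:fixed} says that
\[
0 = (\alpha - 1)(\beta - 1) - \sigma = -y^2 + (c+2)y - (c+2) = (c+2)(y-2).
\]
Again $\la = 3$.

\item[(3)] If $\omega = -1$, put $y = \la + 1$. Then $y^2 = c+2$, and
\[
0 = (\alpha + 1)(\beta + 1) - \sigma = -y^2 + (c+6)y - 9c - 10 = y^3 - 10y^2 + 4y + 8.
\]
This cubic has no rational root, so $y$ has degree $3$ over $\Q$. However, $y = \pm 2$ if $c = 2$, and $y = \pm(c+1) \in \Q(\sqrt5)$ if $c^2 + c = 1$.
\end{enumerate}

So there is no common fixed point. Suppose next that a pair $\Omega \subset \R \cup \{\infty\}$ is invariant. A real matrix with positive determinant that preserves $\Omega$ swaps its two points if and only if its trace is zero. We have
\[
\tr H = \la^2 - c - 3, \qquad \tr L = \tr L' = -\la^2 + (c+4)\la - 5c - 7.
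\]
\begin{enumerate}
\item[(4)] If $\tr L \ne 0$, then $L$ and $L'$ fix both points of $\Omega$. So $H$ swaps them, and $\tr H = 0$. By \eqref{eq:common}, either $\Omega = \{1,-1\}$ or $\alpha = \beta$. In the first case, \eqref{eq:fixed} gives $\alpha + \beta = 0$, which is false. In the second case, $\la = 2 + c/2$ and $\tr H = (c+2)^2/4 \ne 0$.

\item[(5)] If $\tr L = 0$, then $L$ swaps the two points, and so does one of $H$ and $LH$. Since now $\alpha\beta - \sigma = 1$, we have $\tr(LH) = \la^2 + 3c\la - c - 1$. Therefore one of
\[
\tr L + \tr H = (c+4)\la - 6c - 10, \qquad \tr L + \tr(LH) = 4(c+1)\la - 6c - 8
\]
vanishes, and $\la \in \Q(c)$. The equation $\tr L = 0$ can be written as
\[
(2\la - c - 4)^2 = c^2 - 12c - 12.
\]
The field $\Q(c)$ is totally real, so the right-hand side must be nonnegative for every Galois conjugate of $c$. But it is negative for $c = 2$ and for $c = (\sqrt5 - 1)/2$. \qedhere
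\end{enumerate}
\end{proof}

We now return from virtual blocks to actual ones.

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
Let $\cA$ consist of $R$ and of all words $RB_{p,q}$ with $p, q \ge n_0$ that are regular at every point of $F$. By Lemma~\ref{lem:generic}, it is enough to show that $\cA$ is rich at every point of $F$.

Suppose not. Then there are $\xi \in F$, a root $z$, and a nonempty finite set $\Omega \subset \CP^1$ that is invariant under $T_w(\xi,z)$ for all $w \in \cA$. In particular, $\Omega$ is invariant under $T_R(\xi,z)$. Hence it is invariant under $T_{p,q}(\xi,z)$ whenever $RB_{p,q} \in \cA$.

Represent the points of $\Omega$ by nonzero column vectors. For $\omega \in \Omega$ and $p, q \in \Z$, define
\[
\Phi_\omega(p,q) = \prod_{\xi' \in F}\ \prod_{(z')^5 = 1} \Delta_{p,q}(\xi',z') \cdot \prod_{\omega' \in \Omega} \det\bigl(\widetilde T_{p,q}(\xi,z)\,\omega,\ \omega'\bigr).
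\]
Let $p, q \ge n_0$. If $RB_{p,q} \notin \cA$, then one of the factors $\Delta_{p,q}$ is zero. If $RB_{p,q} \in \cA$, then the last product is zero. By Proposition~\ref{prop:recurrent} and Lemma~\ref{lem:recurrent}, $\Phi_\omega$ vanishes on all of $\Z^2$.

At $(p,q) = (-1,0)$ and $(0,-1)$, every factor $\Delta_{p,q}$ is nonzero by Lemma~\ref{lem:virtual}. So $T_{-1,0}(\xi,z)$ and $T_{0,-1}(\xi,z)$ map each $\omega \in \Omega$ into $\Omega$. Thus $\Omega$ is invariant under $H$, $L$ and $L'$ at $\la = \xi$, contrary to Lemma~\ref{lem:nonelem}.
\end{proof}

\section{Opening gaps} \label{sec:gap}

The plan is to find words whose transfer matrices are close to having rank one, for all $\xi \in F$ and all $z$ simultaneously.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $I$ be the finite set of pairs $\iota = (\xi,z)$ with $\xi \in F$. We abbreviate $T_w(\xi,z)$, $\ell(\xi,z)$ and $r(\xi,z)$ to $w_\iota$, $\ell_\iota$ and $r_\iota$.

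\begin{claim} \label{claim:avoid}
Given finitely many triples $(\iota,u,v)$, where $u$ is a nonzero row vector and $v$ is a nonzero column vector, some $w \in \cA^+$ satisfies $uw_\iota v \ne 0$ for all of them.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:avoid}]
Let $\Gamma \le U^I$ be generated by the tuples $(w_\iota)_{\iota \in I}$ with $w \in \cA$. For each triple, the set $\{g \in \Gamma : ug_\iota v = 0\}$ is empty or is a coset of the stabilizer of $[v] \in \CP^1$ under the $\iota$-th action. By richness the orbit of $[v]$ is infinite, so this stabilizer has infinite index. By a lemma of B.~H. Neumann \cite{N}, no group is a union of finitely many cosets of subgroups of infinite index. Hence some $g \in \Gamma$ satisfies all the required conditions.

Write $g = g_1^{j_1} \cdots g_k^{j_k}$, where $k \geq 1$, the $g_t$ are generators, and the $j_t$ are integers. Regard the product of the numbers $ug_\iota v$, over all triples, as a function of $(j_1,\dots,j_k)$. It is recurrent in each variable and not identically zero. By Lemma~\ref{lem:recurrent}, it is nonzero for some choice of positive exponents.
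\end{proof}

\begin{claim} \label{claim:grow}
There are words $w^{(n)} \in \cA^+$ such that $\|w^{(n)}_\iota\| \to \infty$ for every $\iota \in I$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:grow}]
Each semigroup $\{w_\iota : w \in \cA^+\}$ is unbounded. Otherwise its closure would be a compact subsemigroup of $U$, hence a compact group. That group would fix a point of the upper half-plane, contrary to richness.

We add the indices one at a time. Suppose that the words $w^{(n)}$ work for a subset $I' \subset I$, and let $\kappa \in I \setminus I'$. If $\|w^{(n)}_\kappa\|$ is unbounded, pass to a subsequence. Otherwise let $C$ be an upper bound for it. Given $N$, choose $h \in \cA^+$ with $\|h_\kappa\| \ge CN$. Then choose $n$ such that $\|w^{(n)}_\iota\| \ge N\|h_\iota\|$ for all $\iota \in I'$. Since inversion preserves norms in $U$, we have $\|w^{(n)}_\iota h_\iota\| \ge N$ for every $\iota \in I' \cup \{\kappa\}$.
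\end{proof}

The determinants have absolute value $1$. After passing to a subsequence, we may therefore assume that
\[
w^{(n)}_\iota / \|w^{(n)}_\iota\| \to v_\iota u_\iota \qquad \text{for all } \iota \in I,
\]
where $v_\iota$ is a nonzero column vector and $u_\iota$ is a nonzero row vector. Let $\cA_0$ be $\cA$ together with the empty product $\varnothing$, whose transfer matrix is the identity. Use Claim~\ref{claim:avoid} three times to choose $h$, then $g$, then $g'$ in $\cA^+$ such that, for all $\iota \in I$ and $d \in \cA_0$,
\[
u_\iota h_\iota d_\iota v_\iota \ne 0, \qquad u_\iota g_\iota r_\iota \ne 0, \qquad (u_\iota g_\iota)g'_\iota v_\iota \ne 0, \qquad \ell_\iota g'_\iota v_\iota \ne 0.
\]
Put $u'_\iota = u_\iota g_\iota$ and $v'_\iota = g'_\iota v_\iota$, and consider the words
\[
W_d = g'\,w^{(n)}\,h\,d\,w^{(n)}\,g \qquad (d \in \cA_0).
\]
As $n \to \infty$, the matrix $(W_d)_\iota / \|w^{(n)}_\iota\|^2$ converges to a nonzero multiple of $v'_\iota u'_\iota$.

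Choose a compact neighborhood $D_\iota$ of $[v'_\iota]$ in $\CP^1$ on which neither $u'_\iota$ nor $\ell_\iota$ vanishes. The functional $u'_\iota$ has no zero on the compact set $D_\iota \cup \{[r_\iota]\}$. So for large $n$, every $(W_d)_\iota$ maps this set into the interior of $D_\iota$. Fix such an $n$, and let $\cB = \{W_d : d \in \cA_0\}$.

Let $\iota = (\xi,z)$. By continuity, the following statements hold for all $\la$ in a neighborhood of $\xi$. Every $W_d$ is regular at $\la$. Every $T_{W_d}(\la,z)$ maps $D_\iota \cup \{[r(\la,z)]\}$ into $D_\iota$. The functional $\ell(\la,z)$ has no zero on $D_\iota$. It follows that
\[
\ell(\la,z)\,T_w(\la,z)\,r(\la,z) \ne 0 \qquad \text{for all } w \in \cB^+.
\]
Since $I$ is finite, Proposition~\ref{prop:eig} now provides the open set $O$.

Finally, $(W_\varnothing)_\iota^{-1}(W_d)_\iota$ is the conjugate of $d_\iota$ by $w^{(n)}_\iota g_\iota$, a matrix that does not depend on $d$. So the group generated by the transfer matrices of $\cB$ contains a conjugate of the group generated by those of $\cA$. Hence $\cB$ is rich at every point of $F$.
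\end{proof}

\section{Dimension zero} \label{sec:thin}

To shrink the spectrum, we concatenate high powers of words whose gaps together cover most of $[-3,3]$. This idea comes from Avila's work \cite{A} on limit-periodic Schr\"odinger operators; see also \cite{EFGL,FGH}. We need a version for finite graphs that is uniform over all products of the new words.

\begin{lemma} \label{lem:thin}
Let $\cA$ be a finite set of words that is rich at $\xi$, and let $0 < \eps < 1$. Then there are a finite set $\cB \subset \cA^+$, rich at $\xi$, and finitely many closed intervals $I_j$ with $\sum_j |I_j|^\eps < \eps$, whose union contains the spectrum of $G(w)$ for every $w \in \cB^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generic}, $\cA$ fails to be rich at only finitely many points of $[-3,3]$. Cover these points by finitely many open intervals such that the $\eps$-th powers of their lengths sum to less than $\eps/2$. Let $E$ be the compact set that remains of $[-3,3]$.

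Apply Lemma~\ref{lem:gap} to each point of $E$. By compactness, there are $w_1, \dots, w_k \in \cA^+$ and $\delta > 0$ with the following property. For each $\la \in E$ there is an index $t$ such that
\begin{equation} \label{eq:dist}
\la \text{ is at distance at least } \delta \text{ from the spectrum of } G(w_t^{2N}) \text{ for all } N \ge 1.
\end{equation}
For a large odd integer $N$, set
\[
W = w_1^{2N} \cdots w_k^{2N}, \qquad \cB = \{W\} \cup \{Wd : d \in \cA\}.
\]
The transfer matrices of $\cB$ generate the same groups as those of $\cA$, so $\cB$ is rich at $\xi$.

Let $w$ be a product of members of $\cB$. Let $f$ be a unit eigenfunction of $G(w)$ with eigenvalue $\la \in E$, and choose $t$ as in \eqref{eq:dist}. Each factor of $w$ contains the designated segment $w_t^{2N}$ of $W$. We show that $f$ is small in the middle of these segments.

Fix one segment. For $0 \le j \le N$, let $f_j$ be the restriction of $f$ to its $2j$ central copies of $w_t$, and put $m_j = \|f_j\|^2$. Extend $f_j$ by zero to a function on $G(w_t^{2N})$, and let $A$ be the adjacency matrix of that graph. For $1 \le j < N$, the number $\|(A - \la)f_j\|^2$ is the sum of $|f|^2$ over the ends of the ten edges that leave the $2j$ central copies. This sum is at most $m_{j+1} - m_{j-1}$. Hence \eqref{eq:dist} gives
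\[
\delta^2 m_{j-1} \le \delta^2 m_j \le \|(A - \la)f_j\|^2 \le m_{j+1} - m_{j-1}.
\]
Taking $j = 2, 4, \dots, N-1$, we obtain $m_1 \le \theta^2 m_N$, where $\theta = (1 + \delta^2)^{-(N-1)/4}$.

Now delete from $G(w)$ the five edges between the two halves of each designated segment $w_t^{2N}$. Let $A'$ be the adjacency matrix of the resulting graph. The number $\|(A' - \la)f\|^2$ is the sum of $|f|^2$ over the ends of the deleted edges. The segments are disjoint, so this sum is at most $\theta^2$. Thus $\la$ lies within $\theta$ of an eigenvalue of $A'$.

A component of the resulting graph is determined by $t$, by which cap it contains (if any), and by at most one factor $d \in \cA$. So there are $O(1)$ possible components, each with $O(N)$ vertices, where the constants depend on neither $w$ nor $N$. Consequently, $O(N)$ intervals of length $2\theta$ contain all the eigenvalues in $E$ of all the graphs $G(w)$ with $w \in \cB^+$. Since $N\theta^\eps \to 0$, a large enough $N$ completes the proof.
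\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
We may assume that $F$ contains a point $\xi$. Apply Lemma~\ref{lem:rich} with $n_0 \ge \max(3, 1/\eta)$, and then Lemma~\ref{lem:gap}. This gives a finite set $\cA_1$ of words, rich at $\xi$, and an open set $O \supset F$ that contains no eigenvalue of $G(w)$ for any $w \in \cA_1^+$. Every block in use has more than $20n_0$ vertices. By Proposition~\ref{prop:faces}, each of these graphs $G$ is a $(5,6,7)$-polyhedron with at most $\eta|V(G)|$ heptagons.

For $n \ge 2$, obtain $\cA_n \subset \cA_{n-1}^+$ from Lemma~\ref{lem:thin} with $\eps = 1/n$, and let $K_n$ be the union of the corresponding intervals. Choose a word $w_n \in \cA_n^+$ with at least $n$ pieces. Let $K$ be the closure of the union of the spectra of the graphs $G(w_n)$. Then $K$ is a compact subset of $[-3,3] \setminus O$.

For $m \ge n$ we have $w_m \in \cA_n^+$. So $K$ is contained in the union of $K_n$ and a finite set. Given $s > 0$ and $n \ge \max(2, 1/s)$, the intervals that form $K_n$ satisfy
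\[
\sum_j |I_j|^s \le \sum_j |I_j|^{1/n} < 1/n.
\]
Hence $K$ has $s$-dimensional Hausdorff measure zero for every $s > 0$.
\end{proof}

\section{Further remarks}

The set $K$ in Theorem~\ref{thm:main2} cannot be small in every sense. Koll\'ar and Sarnak \cite{KS} showed that a compact set containing the spectra of infinitely many connected cubic graphs has logarithmic capacity at least $1$. In particular, $K$ is uncountable.

Our proof gives no useful estimate for the width of the gaps, because it does not identify the blocks that work at a given point.

\begin{problem}
How wide can a gap of $\mathrm{Planar}(7)$ around a given point $\xi \in [-3,3)$ be? How fast must the width shrink as the density of heptagons tends to zero?
\end{problem}

Long blocks consist almost entirely of hexagons, and they are essential for the passage to virtual blocks. We do not know whether hexagons can be dispensed with.

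\begin{problem}
Is every point of $[-3,3)$ gapped by cubic polyhedra whose faces are all pentagons or heptagons?
\end{problem}

\end{document}
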